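\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal regularity in the thin obstacle problem]{Optimal regularity and smooth free boundaries in the thin obstacle problem for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ and in every dimension, we prove that the free boundary in the thin obstacle problem for the $p$-Laplacian is $C^\infty$ wherever the solution is close to an explicit planar profile. When $p$ is near $2$, we deduce the optimal regularity of all solutions in every dimension: the gradient is H\"older continuous with the sharp exponent $(p+\sqrt{p^2+32p-32})/(16(p-1))$. We also obtain the optimal regularity for H\"older continuous exponents $p(x)$ near $2$.
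\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the optimal regularity and the free boundary of a minimizer $u$ of
\begin{equation}\label{F}
\mathcal F_{p(\cdot)}(v)=\int_{B_1^+}\frac{|Dv|^{p(x)}}{p(x)}\,dx
\end{equation}
among the functions that have given values on $\partial B_1\cap\{x_n>0\}$ and are nonnegative on $T_1=B_1\cap\{x_n=0\}$. Here $B_1^+=B_1\cap\{x_n>0\}\subset\mr^n$, $n\ge2$, and
\[
1<p_1\le p(x)\le p_2<\infty,\qquad p(\cdot)\in C^{0,\beta}(\overline{B_1^+}),\quad 0<\beta<1.
\]
The free boundary $\Gamma(u)$ is the boundary, relative to $T_1$, of the contact set $\{u=0\}\cap T_1$.

When $p\equiv2$, the optimal regularity is $C^{1,1/2}$. This is due to Richardson \cite{Ri} in the plane and to Athanasopoulos and Caffarelli \cite{AC} in general. The regular part of the free boundary is $C^{1,\alpha}$ \cite{ACS}, and in fact smooth \cite{DS,KPS}. Optimal regularity is also known for nondegenerate nonlinear energies \cite{AAS} and for convex, rotationally invariant fully nonlinear operators \cite{CFR}. For $p\ne2$, Andersson and Mikayelyan \cite{AM} proved $C^{1,\alpha}$ regularity with an unspecified $\alpha>0$. Byun, Lee, Oh and Park \cite{BLOP} extended this to \eqref{F}, and Bessa, Silva and Sousa \cite{BSS} extended it to Orlicz growth. We know of no earlier result on the best exponent or on the regularity of $\Gamma(u)$ for $p\ne2$. The difficulty is that $Du=0$ at every point of $\Gamma(u)$, so the operator degenerates along the whole free boundary. Moreover, neither Almgren's frequency formula nor tangential semiconvexity is available.

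We address both questions in arbitrary dimension. Put
\begin{equation}\label{alpha}
\alpha_p=\frac{p+\sqrt{p^2+32p-32}}{16(p-1)}.
\end{equation}
This is a decreasing function of $p$, with $\alpha_2=\frac12$ and limit $\frac18$ at infinity. There is a planar solution $U_p$ of degree $1+\alpha_p$, which plays the role of $\operatorname{Re}(x_1+ix_n)^{3/2}$. Our results are as follows.
\begin{enumerate}
\item \emph{For every $n$ and every constant $p\in(1,\infty)$}, a solution that is close to $U_p$ has a $C^\infty$ free boundary. At each free boundary point it is asymptotic to a rotated multiple of $U_p$ (Theorems \ref{flat} and \ref{smooth}). For every H\"older exponent $p(x)$, the points with such asymptotics form a relatively open $C^{1,\nu}$ manifold (Theorem \ref{regular}).
\item \emph{For every $n$ there is $\delta(n)>0$ such that, if $|p(x)-2|\le\delta(n)$, every minimizer is $C^{1,\alpha}$ with}
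\[
\alpha=\min\{\beta,\alpha_{p_+}\},\qquad p_+=\sup p(\cdot).
\]
Neither entry of the minimum can be improved. At each free boundary point, either the asymptotics in (1) hold or $u$ vanishes to higher order (Theorem \ref{main}).
\end{enumerate}

We do not obtain (2) for $p$ far from $2$. Such a result would contain an interior $C^{1,\alpha_p}$ estimate for $p$-harmonic functions in $\mr^{n-1}$, as one sees by adding a constant and a dummy variable. For $p>9/2$ the exponent $\alpha_p$ exceeds the exponent $1/(p-1)$ of the $C^{p'}$ conjecture. In higher dimensions, the best interior exponent was only recently found for $p>2$ near $2$, by Oh \cite{Oh}, following Lee and Lee \cite{LL}.

Perturbation from the Laplacian alone gives exponents below $\frac12$ and cannot detect $\alpha_p$. The main step is therefore an improvement of flatness around $U_p$, valid for all $p$. We measure flatness by translations, as in \cite{DR}, and over many scales at once, as in \cite{CRS}. Andersson \cite{An} used a linearization around the half-space solution for the Lam\'e system. The profile $U_p$ belongs to the family found by Krol' \cite{Kr} and Aronsson \cite{Ar}, and we describe it in the hodograph variables of \cite{Ar,IM}. In these variables the linearized operator separates, and there is an explicit corrector. The corrector gives barriers that cross the degenerate set, so we never linearize the equation there. For smoothness we use a partial hodograph transform (compare \cite{KPS}), which leads to a convex functional that is invariant under translations along the free boundary.

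Section \ref{s2} contains the notation, the planar solution and auxiliary lemmas. Section \ref{s3} proves the improvement of flatness, and Section \ref{s4} the smoothness of the free boundary. Section \ref{s5} treats variable exponents and the optimal regularity.

\section{\bf Preliminaries}\label{s2}

We use the following notation.
\begin{enumerate}
\item Points are $x=(x',x_n)=(x_1,x'',x_n)$, with $x''\in\mr^{n-2}$. We write $T=\{x_n=0\}$ and $B_R^+(y)=B_R(y)\cap\{x_n>0\}$. Functions are extended to $T$ by continuity. Subscripts $1$ and $n$ on a function denote derivatives.
\item $(r,\theta)$, with $0\le\theta\le\pi$, are the polar coordinates of $(x_1,x_n)$. The \emph{edge} is the set $\{r=0\}$.
\item A \emph{$p$-solution} is a minimizer for a constant exponent $p\in[p_1,p_2]$.
\item $\mathcal Nv=\Delta v+(p-2)|Dv|^{-2}D^2v(Dv,Dv)$, so that $\Delta_pv=|Dv|^{p-2}\mathcal Nv$.
\end{enumerate}
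Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,p_1,p_2$. We write $f\simeq g$ for $cg\le f\le Cg$.

\subsection{Known results}

Minimizers of \eqref{F} are $C^1$ up to $T_1$ \cite[Theorem 4.4]{BLOP}. They are therefore characterized by the equation $\dv(|Du|^{p(x)-2}Du)=0$ and the Signorini conditions
\begin{equation}\label{sig}
u\ge0,\qquad u_n\le0,\qquad u\,u_n=0\qquad\text{on }T_1.
\end{equation}
In particular $Du=0$ on $\Gamma(u)$. In a ball that misses $\Gamma(u)$, the odd or the even reflection of $u$ solves the equation, with $p(\cdot)$ reflected evenly. We also use three further facts.

\smallskip\noindent
(K1) There is $\sigma=\sigma(n,p_1,p_2)\in(0,1)$ such that every $p$-solution $v$ in $B_1^+$ satisfies
\[
\|Dv\|_{C^{0,\sigma}(B_{3/4}^+)}\le C\min\{\|Dv\|_{L^p(B_1^+)},\|v\|_{L^\infty(B_1^+)}\}.
\]
See \cite{AM} and \cite[Lemma 4.2]{BLOP}, together with Caccioppoli's inequality. The same estimate holds for $p$-harmonic functions in balls \cite{DiB}. We take $\sigma<\alpha_{p_2}$.

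\smallskip\noindent
(K2) Given $\mu<1$, the interior estimate in (K1) holds with $\sigma=\mu$ and $C=C(n,\mu)$ if $|p-2|\le\delta(n,\mu)$. This is the Cordes--Nirenberg estimate for viscosity solutions \cite{Ca}. It applies by \cite{JLM}, since the ellipticity ratio of $\mathcal N$ is close to $1$.

\smallskip\noindent
(K3) Let $v$ be a $2$-solution with $v(0)=|Dv(0)|=0$. Then either $|Dv(x)|=O(|x|)$, or there are $\rho_j\to0$ such that positive multiples of $v(\rho_jx)$ converge in $C^1(\overline{B_1^+})$ to $\operatorname{Re}(e\cdot x'+ix_n)^{3/2}$ for some unit vector $e$. See \cite{ACS} and \cite[Chapter 9]{PSU}.

\subsection{The planar solution}

Let $p$ be constant, and let $m_j$ be the positive root of $m^2+(p-2)m=j^2(p-1)$. Then $m_1=1$, $m:=m_3\in(1,9)$, and $\alpha:=\alpha_p=1/(m-1)$. Put $\kappa=1+\alpha=m\alpha$. On the quadrant $q=\rho(\cos\vartheta,-\sin\vartheta)$, $0\le\vartheta\le\pi/2$, define
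\[
\mathcal Hh=h_{\rho\rho}+(p-1)(\rho^{-1}h_\rho+\rho^{-2}h_{\vartheta\vartheta}).
\]
Then
\begin{equation}\label{Hm}
\mathcal H(\rho^mf(\vartheta))=(p-1)\rho^{m-2}(f''+9f),
\end{equation}
so $V=\rho^m\cos3\vartheta$ solves $\mathcal HV=0$. In complex notation,
\[
DV=\rho^{m-1}e^{-i\vartheta}(m\cos3\vartheta+3i\sin3\vartheta).
\]
The argument of $DV$ has derivative $-1+9m/(m^2\cos^23\vartheta+9\sin^23\vartheta)$, which is positive because $1<m<9$. The argument runs from $0$ to $\pi$. Hence $DV$ is a diffeomorphism from the closed quadrant onto the closed upper half-plane, with the origins removed.

Let $U=U_p$ be the Legendre transform of $V$, that is, $U(DV(q))=(m-1)V(q)$. Then $DU=q$ and $D^2U=(D^2V)^{-1}$, so $\mathcal HV=0$ becomes $\mathcal NU=0$. We regard $U$ as a function of $x$ that is independent of $x''$. It is homogeneous of degree $\kappa$, and off the edge it is smooth in $x$ and $p$. Since $U_1=\rho\cos\vartheta$,
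\begin{equation}\label{U}
\begin{gathered}
|DU|\simeq r^\alpha,\qquad U_1\simeq r^\alpha(\pi-\theta),\qquad |U|\le CrU_1,\\
U=c_p(x_1)_+^\kappa\quad\text{and}\quad U_n=-c_p'(x_1)_-^\alpha\quad\text{on }T,
\end{gathered}
\end{equation}
with $c_p,c_p'>0$. Thus $U$ is a $p$-solution. It follows from \eqref{U} that
\begin{equation}\label{shift}
U(x+te_1)-U(x)=tU_1(x+t'e_1)\ \text{ for some }|t'|\le|t|,\quad U_1(x+t'e_1)\simeq U_1(x)\ \text{ if }|t'|\le r/2.
\end{equation}
The linearization of $\Delta_p$ at $U$ is
\[
L\psi=\dv(\omega A\,D\psi),\qquad \omega=|DU|^{p-2},\qquad A=I+(p-2)\frac{DU\otimes DU}{|DU|^2}.
\]

\begin{lemma}\label{corr}
Let $H$ be the Hessian of $U$ in $(x_1,x_n)$. For smooth $h$,
\begin{equation}\label{Lh}
L(h(DU))=\omega\,|\det H|\,(\mathcal Hh)(DU).
\end{equation}
Moreover, for $|t|\le c$ the function $Z_t=U-t|DU|^{m-2}U_1^2$ satisfies \eqref{sig}, $|DZ_t|\simeq r^\alpha$, and
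\begin{equation}\label{Z}
\operatorname{sgn}(t)\,\mathcal NZ_t\le-c|t|r^{\alpha-1},\qquad U(x-C|t|re_1)\le Z_t(x)\le U(x+C|t|re_1).
\end{equation}
\end{lemma}

\begin{proof}
Since $LU_1=LU_n=0$, we have $L(h(DU))=\omega\operatorname{tr}(D^2h\,HAH)$, where $A$ is restricted to the plane. The $2\times2$ matrix $A^{1/2}HA^{1/2}$ is trace-free, so its square is a multiple of the identity. Hence $HAH=|\det H|\operatorname{diag}(1,p-1)$ in the polar frame of $q$. This gives \eqref{Lh}.

Write $Z_t=U+tW$ with $W=-\rho^m\cos^2\vartheta$, which is homogeneous of degree $\kappa$ in $x$. By \eqref{Hm},
\[
\mathcal HW=-(p-1)\rho^{m-2}(2+5\cos^2\vartheta).
\]
The function $r^{1-\alpha}\mathcal NZ_t$ is smooth in $(t,\theta)$ and vanishes at $t=0$. Its $t$-derivative there is $r^{1-\alpha}\omega^{-1}LW\le-c$. This proves the first inequality in \eqref{Z}. The second follows from $|W|\le CrU_1$ and \eqref{shift}. Finally, $W_n=0$ on $\{\theta=0\}$, and $W=|DW|=0$ on $\{\theta=\pi\}$. So \eqref{sig} holds for small $|t|$.
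\end{proof}

\subsection{Auxiliary lemmas}

A \emph{model centered at} $y\in T$ is a function
\[
M(x)=\lambda U(e\cdot(x'-y'),x_n),\qquad \lambda>0,\quad e\in\mr^{n-1},\ |e|=1.
\]
Put $M^t(x)=M(x'+te,x_n)$, which increases with $t$. We say that $u$ is \emph{$\varepsilon$-close to $M$} on a set if $M^{-\varepsilon}\le u\le M^\varepsilon$ there. We say that $u$ is \emph{$\varepsilon$-flat in $B_R^+(y)$} if it is $\varepsilon R$-close there to some model centered at $y$. Two elementary facts will be used repeatedly.

\smallskip\noindent
(M1) If $u$ is $\varepsilon$-close to $M$ near $z\in\Gamma(u)$, then $|e\cdot(z'-y')|\le\varepsilon$. Hence $u$ is $2\varepsilon$-close to the translate of $M$ centered at $z$.

\smallskip\noindent
(M2) Let $M,\tilde M$ be centered at $0$, and let $\tau\le c$. If some function is $\tau R$-close to both in $B_R^+$, then $|\tilde\lambda/\lambda-1|+|\tilde e-e|\le C\tau$. Conversely, if $|\tilde\lambda/\lambda-1|+|\tilde e-e|\le\tau$, then $M^{t-C\tau R}\le\tilde M^t\le M^{t+C\tau R}$ in $B_R^+$ for $|t|\le R$.

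\smallskip
Fact (M1) and the first half of (M2) follow by restricting to $T$. The second half follows from $|U|\le CrU_1$ and \eqref{shift}.

\begin{lemma}\label{away}
Let $\mathcal K$ be a compact subset of $\{x_n\ge0,\ r>0\}$. Suppose that a $p$-solution $u$ is $\varepsilon$-close to $U$ in a fixed relative neighborhood of $\mathcal K$. If $\varepsilon$ is small, then $\|u-U\|_{C^k(\mathcal K)}\le C(k,\mathcal K)\varepsilon$ for all $k$. Moreover, on $\mathcal K\cap T$ we have $u=0$ for $x_1<0$ and $u_n=0$ for $x_1>0$.
\end{lemma}

\begin{proof}
On $T$ we have $u=0$ for $x_1<-\varepsilon$ and $u>0$ for $x_1>\varepsilon$. So $u$ and $U$ reflect in the same way to $p$-harmonic functions near each point of $\mathcal K$, and they differ by $O(\varepsilon)$. By (K1) and interpolation, $Du$ is close to $DU\ne0$. Therefore $u$ is smooth with uniform bounds, and $u-U$ solves a uniformly elliptic linear equation with smooth coefficients. Schauder estimates give the claim.
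\end{proof}

\begin{lemma}\label{C1}
For every $\varepsilon\in(0,1)$ there is $\tau=\tau(\varepsilon,p_1,p_2)>0$ such that a $p$-solution with $\|u-U\|_{C^1(B_1^+)}\le\tau$ is $\varepsilon$-close to $U$ in $B_1^+$.
\end{lemma}

\begin{proof}
By \eqref{U}, there are $h,b>0$ depending on $\varepsilon,p_1,p_2$ such that, within $B_1^+$,
\begin{align*}
U_n-U_n^{-\varepsilon}&\ge b\quad\text{on }\{x_n\le h,\ x_1\le\varepsilon/2\},\\
U_n^\varepsilon-U_n&\ge b\quad\text{on }\{x_n\le h,\ x_1\le-\varepsilon/2\}.
\end{align*}
At the base of the first layer, $u\ge0=U^{-\varepsilon}$. At the base of the second, $u_n<0$ for small $\tau$, so $u=0\le U^\varepsilon$. If $\tau<b$, integration in $x_n$ gives $u\ge U^{-\varepsilon}$ in the first layer and $u\le U^\varepsilon$ in the second. Outside the respective layers, $U-U^{-\varepsilon}$ and $U^\varepsilon-U$ have positive lower bounds, so it suffices to decrease $\tau$.
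\end{proof}

\section{\bf Improvement of flatness}\label{s3}

In this section and the next, $p$ is constant. Since $\alpha(m_5-1)>\alpha(m_3-1)=1$, we can fix $\gamma\in(0,1)$ such that
\begin{equation}\label{gamma}
1+\gamma<\alpha(m_5-1)\qquad\text{for all }p\in[p_1,p_2].
\end{equation}
We first show that closeness to $U$ passes from the boundary of a thin tube around the edge to its interior.

\begin{lemma}\label{tube}
Let $0<\eta\le\frac15$ and $0\le\tau\le\varepsilon\le c\eta$. Suppose that a $p$-solution $u$ is $\varepsilon$-close to $U$ in $B_3^+$ and $\tau$-close to $U$ on $\{r=\eta,\ |x''|\le2\}$. Then $u$ is $(\tau+C\eta\varepsilon)$-close to $U$ on $\{r\le\eta,\ |x''|\le1\}$. The constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
Fix $|z''|\le1$, and let $\Omega=\{r<\eta,\ |x''-z''|<1,\ x_n>0\}$. With $R=1/(3\varepsilon)$, put $d(x')=|x'-(-R,z'')|-R$. In $\Omega$ we have
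\[
|Dd|=1,\qquad 0\le\Delta d\le C\varepsilon,\qquad \varepsilon|x''-z''|^2\le d-x_1\le2\varepsilon.
\]
Consider
\[
\Psi(x)=Z_t(d(x')+s,x_n),\qquad t=C_1\varepsilon,\quad s=\tau+C_2\eta\varepsilon.
\]
For small $\varepsilon$ we have $\tilde r:=|(d+s,x_n)|\le5\eta\le1$. Since $D^2d\,Dd=0$, \eqref{Z} gives
\[
\mathcal N\Psi=\mathcal NZ_t+\partial_1Z_t\,\Delta d\le-ct\tilde r^{\alpha-1}+C\varepsilon\tilde r^\alpha\le0
\]
if $C_1$ is large. If $C_2$ is then large, \eqref{Z} also gives $\Psi\ge U(d+\tau,x_n)$. Now $d\ge x_1$ everywhere, and $d\ge x_1+\varepsilon$ where $|x''-z''|=1$. Hence $u\le\Psi$ on $\partial\Omega\cap\{x_n>0\}$.

The function $\Psi$ is $C^1$ up to $T$ and satisfies \eqref{sig}. At points of $T$ where $u>\Psi$, we therefore have $u_n=0\ge\Psi_n$. Integration by parts yields
\[
\int_\Omega(|Du|^{p-2}Du-|D\Psi|^{p-2}D\Psi)\cdot D(u-\Psi)_+\,dx\le0,
\]
so $u\le\Psi$ in $\Omega$. On $\{x''=z''\}$ this reads $u\le Z_t(x_1+s,x_n)\le U^s$.

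For the lower bound, use $\Psi=Z_{-t}(d-s,x_n)$ with $d=R-|x'-(R,z'')|$. Then $\mathcal N\Psi\ge0$, and $\Psi_n=0\ge u_n$ at points of $T$ where $\Psi>u$. The same argument applies.
\end{proof}

Next we classify the entire solutions of the linearized problem.

\begin{lemma}[Liouville theorem]\label{liou}
Let $\psi$ be smooth in $\{x_n\ge0,\ r>0\}$ and satisfy $L\psi=0$, with $\psi=0$ on $\{\theta=\pi\}$ and $\psi_n=0$ on $\{\theta=0\}$. If $|\psi|\le C_0(1+|x|)^{1+\gamma}U_1$ for some $C_0$, then
\[
\psi=(a+\xi\cdot x'')U_1+bU\qquad\text{for some }a,b\in\mr,\ \xi\in\mr^{n-2}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be any solution of this boundary value problem such that $\phi/U_1$ is bounded on bounded sets. Reflection and scaled interior estimates give $|D\phi|=O(r^{\alpha-1})$ on bounded sets. Cutting off a test function $\chi^2\phi$ in $\{r<\eta\}$ therefore produces an error $O(\eta^{p\alpha})$. So Caccioppoli's inequality holds across the edge. Let $\Delta_h\phi=\phi(\cdot+h)-\phi$, where $h$ is parallel to the edge and $|h|\le1$. As $\omega$ does not depend on $x''$, for $R\ge1$ we get
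\[
\int_{B_R^+}\omega|\Delta_h\phi|^2\le\int_{B_{2R}^+}\omega|D\phi|^2\le CR^{-2}\int_{B_{4R}^+}\omega\phi^2.
\]
The function $\Delta_h\phi$ belongs to the same class as $\phi$. Iterating from $\phi=\psi$, we find
\[
\int_{B_R^+}\omega|\Delta_{h_1}\cdots\Delta_{h_k}\psi|^2\le C_kR^{n+p\alpha+2+2\gamma-2k}.
\]
For large $k$ the right side tends to zero as $R\to\infty$. Thus $\psi$ is a polynomial in $x''$, of degree at most one because $\gamma<1$.

Write $\psi=\psi^0+\sum_{i=2}^{n-1}x_i\psi^i$. Each coefficient solves the planar problem. Evaluating at $x''=0$ and at $x''=(1+r)e_i$ gives
\[
|\psi^0|\le C(1+r)^{1+\gamma}U_1,\qquad |\psi^i|\le C(1+r)^\gamma U_1.
\]
Write one of the coefficients as $h(DU)$. By \eqref{Lh}, $\mathcal Hh=0$, with $h_\vartheta=0$ at $\vartheta=0$ and $h=0$ at $\vartheta=\pi/2$. Expand $h$ in the basis $\cos j\vartheta$, $j$ odd. The $j$th Fourier coefficient is a combination of $\rho^{m_j}$ and a negative power of $\rho$. The negative power is absent because $h=O(\rho)$ near $0$.

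For $\psi^0$ we have $h=O(\rho^{1+(1+\gamma)/\alpha})$ at infinity, and \eqref{gamma} excludes $j\ge5$. For $\psi^i$ we have $h=O(\rho^{1+\gamma/\alpha})$, which also excludes $j=3$. The modes $j=1$ and $j=3$ are multiples of $U_1$ and $U$.
\end{proof}

\begin{lemma}\label{improve}
There are $J\in\mathbb N$ and $\bar\varepsilon>0$, depending only on $n,p_1,p_2$, with the following property. Let $u$ be a $p$-solution with $0\in\Gamma(u)$, and let $0<\varepsilon\le\bar\varepsilon$. If $u$ is $2^{j\gamma}\varepsilon$-flat in $B_{2^j}^+$ for $j=0,\dots,J$, then $u$ is $2^{-\gamma}\varepsilon$-flat in $B_{1/2}^+$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples $u^k$ with $J=k$ and $\varepsilon_k\le4^{-k}$, whose exponents converge to some $p$. Let $U^{(k)}$ be the profile for the $k$th exponent. After a rotation and multiplication by a constant, the model for $j=0$ is $U^{(k)}$. By (M2), the parameters of consecutive models differ by at most $C2^{j\gamma}\varepsilon_k$. Summing and using (M2) again, we obtain
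\begin{equation}\label{growth}
u^k\text{ is }C\varepsilon_kR^{1+\gamma}\text{-close to }U^{(k)}\text{ in }B_R^+,\qquad1\le R\le2^k.
\end{equation}
By Lemma \ref{away}, a subsequence of $(u^k-U^{(k)})/\varepsilon_k$ converges to a function $\psi$, smoothly on compact subsets of $\{x_n\ge0,\ r>0\}$. Subtracting the equations and passing to the limit, we see that $\psi$ satisfies the hypotheses of Lemma \ref{liou}; the growth bound comes from \eqref{growth}. Hence $\psi=(a+\xi\cdot x'')U_1+bU$.

Define the models
\[
M_k=(1+b\varepsilon_k)\,U^{(k)}(e^k\cdot x'+a\varepsilon_k,x_n),\qquad e^k=\frac{(1,\varepsilon_k\xi)}{|(1,\varepsilon_k\xi)|}.
\]
On compact subsets of $\{x_n\ge0,\ r>0\}$ we have $u^k-M_k=o(\varepsilon_k)$ in $C^1$, and both functions vanish on $\{\theta=\pi\}$. So $|u^k-M_k|\le o(\varepsilon_k)U_1$ on such sets. By \eqref{shift}, $u^k$ is $o(\varepsilon_k)$-close to $M_k$ on them. It is also $C'\varepsilon_k$-close to $M_k$ in $B_4^+$, with $C'$ independent of $k$.

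A rigid motion of size $O(\varepsilon_k)$ and division by $1+b\varepsilon_k$ turn $M_k$ into $U^{(k)}$. For each fixed $\eta$, Lemma \ref{tube} then shows that $u^k$ is $(o(1)+CC'\eta)\varepsilon_k$-close to $M_k$ in $B_{1/2}^+$. Since $\eta$ is arbitrary, (M1) shows that $u^k$ is $o(\varepsilon_k)$-flat in $B_{1/2}^+$. This is a contradiction.
\end{proof}

\begin{theorem}[Flat free boundaries]\label{flat}
There is $\varepsilon_0=\varepsilon_0(n,p_1,p_2)>0$ such that the following holds. Let a $p$-solution $u$ be $\varepsilon$-close to $U$ in $B_1^+$, with $\varepsilon\le\varepsilon_0$. Then, in $T\cap B_{1/2}$,
\[
\{u>0\}=\{x_1>g(x'')\},\qquad\|g\|_{C^{1,\gamma}}\le C\varepsilon.
\]
Each $y\in\Gamma(u)\cap B_{3/4}$ is the center of a model $M_y$, whose parameters satisfy $|\lambda_y-1|+|e_y-e_1|\le C\varepsilon$ and are $\gamma$-H\"older continuous in $y$. Moreover,
\begin{gather}
u\text{ is }C\varepsilon s^{1+\gamma}\text{-close to }M_y\text{ in }B_s^+(y),\qquad0<s\le\tfrac14,\label{exp}\\
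|Du-DM_y|\le C|x-y|^{\alpha+\gamma_*}\ \text{ in }B_{1/8}^+(y),\qquad\gamma_*=\tfrac{\gamma\sigma}{1+\sigma}.\label{Dexp}
\end{gather}
\end{theorem}

\begin{proof}
By (M1), the function $u(y+2^{-J-2}x)$ satisfies the hypotheses of Lemma \ref{improve} with $C\varepsilon$ in place of $\varepsilon$. By induction, $u$ is $C\varepsilon s^\gamma$-flat in $B_s^+(y)$ for all $s\le\frac14$. By (M2), the models at dyadic scales converge to a model $M_y$ satisfying \eqref{exp}.

Let $z$ be another free boundary point, with $|z-y|$ small. Applying (M1) and (M2) at a scale comparable to $|z-y|$ gives
\[
|e_y\cdot(z'-y')|\le C\varepsilon|z-y|^{1+\gamma},\qquad|\lambda_y-\lambda_z|+|e_y-e_z|\le C\varepsilon|z-y|^\gamma.
\]
Every line in $T$ parallel to $e_1$ with $|x''|<\frac23$ meets $\Gamma(u)$ in $\{|x_1|\le\varepsilon\}$. By the first inequality it does so only once. Thus $\Gamma(u)$ is a $C^{1,\gamma}$ graph with normal $e_y$.

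Finally, \eqref{exp} gives $|u-M_y|\le Cs^{\kappa+\gamma}$ in $B_s^+(y)$. Interpolating between this bound and the scaled form of (K1) gives \eqref{Dexp}.
\end{proof}

\section{\bf Smoothness of the free boundary}\label{s4}

Let $u$ be as in Theorem \ref{flat}, with $\varepsilon_0$ decreased if necessary. Put
\[
Q=\{y:\ |y''|<\tfrac18,\ r(y)<\tfrac1{32},\ y_n\ge0\}.
\]
In this section $h$ denotes a small vector parallel to the edge.

\begin{lemma}\label{hodo}
The relation $u(X(y),y'',y_n)=U(y)$, for $y_n>0$, defines a function $X$ that extends to a Lipschitz function on $Q$. It is smooth off the edge and equals $g$ on the edge. Moreover,
\begin{equation}\label{DX}
|DX-e_1|\le C\varepsilon,\qquad|DX(y+h)-DX(y)|\le C|h|^{\gamma/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|y''|<\frac18$, $z=(g(y''),y'',0)$ and $0<s\le\frac1{16}$. By \eqref{exp} and Lemma \ref{away},
\[
s^{-\kappa}u(z+sx)=\lambda_zU(e_z\cdot x',x_n)+O(\varepsilon s^\gamma)
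\]
in $C^4$ on $\{\frac12\le r\le2,\ |x''|\le1\}$. On this set $U_1>0$, except on $\{\theta=\pi\}$. There, both $U$ and the two functions in the last display vanish. Near that part of $T$ we divide them by $x_n$ and use $\partial_1(U/x_n)>0$.

It follows that $u_1>0$ off $T$ in the region swept out by these sets. So $X$ is uniquely defined, and the implicit function theorem applies uniformly up to $T$. With $s=r(y)$, it gives
\[
DX(y)=P(\theta(y),\lambda_z,e_z)+O(\varepsilon s^\gamma),\qquad|D^2X(y)|\le C/s,\qquad|X(y)-g(y'')|\le Cs.
\]
Here $P$ is the gradient of the corresponding transform of the model. It is a smooth function, and $P(\theta,1,e_1)=e_1$. This proves the first bound in \eqref{DX}. Since $\lambda_z$ and $e_z$ are $\gamma$-H\"older continuous,
\[
|DX(y+h)-DX(y)|\le C\min\{|h|/s,\ |h|^\gamma+s^\gamma\}\le C|h|^{\gamma/2}.\qedhere
\]
\end{proof}

\begin{theorem}[Smoothness of the free boundary]\label{smooth}
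In Theorem \ref{flat}, $\Gamma(u)\cap B_{1/2}$ is of class $C^\infty$.
\end{theorem}

\begin{proof}
By \eqref{exp}, the hypothesis holds again after recentering and rescaling at any point of $\Gamma(u)\cap B_{1/2}$. So it suffices to prove that, for each $t>0$, $g$ is $C^t$ in some neighborhood of $0$.

\emph{Step 1: the equation for $X$.} Let $f(\xi)=|\xi|^p/p$. For $P$ near $e_1$, define
\[
\xi(y,P)=DU(y)-U_1(y)\frac{P-e_1}{P_1},\qquad F(y,P)=P_1f(\xi(y,P)).
\]
Differentiating the relation that defines $X$ gives $Du=\xi(y,DX)$. So the $p$-energy of $u$ equals $\int F(y,DX)\,dy$, and therefore $\dv F_P(y,DX)=0$ for $y_n>0$. The conormal flux is $F_{P_n}=-U_1|Du|^{p-2}u_n$, which vanishes on $T$ off the edge. Also $F_P$ is bounded. Hence the weak formulation holds for Lipschitz test functions that need not vanish on $T$.

A direct computation gives
\[
F_{PP}(\zeta,\zeta)=P_1^{-1}U_1^2\,D^2f(\xi)(\hat\zeta,\hat\zeta),\qquad\hat\zeta=\zeta-\zeta_1(P-e_1)/P_1.
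\]
Since $|\xi|\simeq|DU|$, the weight $w=|DU|^{p-2}U_1^2$ satisfies
\begin{equation}\label{ell}
F_{PP}\ge cwI,\qquad|D_P^jF|\le C_jw\quad(j\ge2).
\end{equation}
Neither $F$ nor $w$ depends on $y''$.

\emph{Step 2: tangential differences.} We claim that for every $s>0$ there are $k$ and a neighborhood $Q'$ of $0$ in $Q$ such that
\begin{equation}\label{Ps}
\|\Delta_h^kDX\|_{L^2(Q',w)}\le C_s|h|^s\qquad\text{for small }|h|.
\end{equation}
This holds for $s=\gamma/2$ by \eqref{DX}. If it holds for some $k$, it holds for all larger $k$ on a smaller neighborhood. Assume it for $s$ and $k_0$. Choose an integer $\ell\ge2$ with $\ell\gamma/2\ge s+\gamma/2$, and put $k=\ell k_0$.

Fix $y$ and let $P^i=DX(y+ih)$ for $0\le i\le k$. Expand $F_P(y,P^i)$ about $P^0$ up to order $\ell-1$. By \eqref{DX} and \eqref{ell}, the remainder is $O(w|h|^{\ell\gamma/2})$. Now take the $k$th difference in $i$. The linear term gives $F_{PP}(y,DX)\Delta_h^kDX$.

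By the discrete Leibniz rule, each term of degree $j\ge2$ gives a sum of products of $j$ shifted differences of the sequence $P^i-P^0$. The orders of these differences add up to $k$. One factor thus has order at least $k_0$, and each of the others is $O(|h|^{\gamma/2})$. Consequently
\[
\Delta_h^k[F_P(y,DX)]=F_{PP}(y,DX)\,D\Delta_h^kX+wE,
\]
where
\[
|E|\le C|h|^{\gamma/2}\sum_{i=0}^{k-k_0}|\Delta_h^{k_0}DX(y+ih)|+C|h|^{\ell\gamma/2}.
\]
Test the differenced equation with $\chi^2\Delta_h^kX$, where $\chi$ is a cutoff supported in a smaller neighborhood. By \eqref{ell},
\[
\int w\chi^2|\Delta_h^kDX|^2\le C\int w\chi^2|E|^2+C\int w|D\chi|^2|\Delta_h^kX|^2.
\]
The first term on the right is $O(|h|^{2s+\gamma})$. The second is $O(|h|^{2s+2})$, because $\Delta_h^kX$ is an average of translates of $h\cdot\Delta_h^{k-1}DX$. This proves \eqref{Ps} for $s+\gamma/2$, and the claim follows.

\emph{Step 3: the trace on the edge.} By \eqref{Ps}, for large $k$ the $L^2(w)$ norm of $\Delta_h^kX$ near $0$ is $O(|h|^s)$. Let $b=|\Delta_h^kg(y'')|$. The functions $\Delta_h^kX$ are Lipschitz uniformly in $h$. So $|\Delta_h^kX|\ge b/2$ on a half ball of radius $c_kb$ centered on the edge. By homogeneity, this half ball has $w$-measure comparable to $b^{n+p\alpha}$. Therefore
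\[
|\Delta_h^kg|\le C|h|^{2s/(n+p\alpha+2)}\qquad\text{near }0.
\]
Since $s$ and $k$ can be taken arbitrarily large, the characterization of H\"older spaces by finite differences completes the proof.
\end{proof}

\section{\bf Optimal H\"older continuity of the gradient}\label{s5}

Now let $u$ be a minimizer of \eqref{F}. Put $K=\|Du\|_{L^\infty(B_{3/4}^+)}$ and $N=1+\alpha_{p_1}$. Constants may also depend on $\beta$, $[p]_{C^{0,\beta}}$ and $K$, unless their dependence is displayed. We work in $B_{3/4}^+$; other compact subsets of $B_1^+\cup T_1$ are reached by translation and scaling.

We first freeze the exponent, as in \cite{BLOP}. We need the comparison at the natural size of the gradient.

\begin{lemma}[Comparison estimates]\label{freeze}
There is $\nu>0$ such that the following holds for all small $s$. Let $x_0\in T$ and $s^N\le\lambda\le K+1$, and suppose that $|Du|\le\lambda$ in $B_s^+(x_0)$. Let $v(x)=u(x_0+sx)/(s\lambda)$, and let $v_0$ be the $p(x_0)$-solution in $B_1^+$ with the boundary data of $v$. Then
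\[
\|Dv\|_{C^{0,\nu}(B_{1/2}^+)}\le C,\qquad\|v-v_0\|_{C^1(B_{1/2}^+)}\le Cs^\nu.
\]
The same holds in a ball $B_s(x_0)$ in which $u$, possibly reflected, solves the equation. In that case $v_0$ is $p(x_0)$-harmonic.
\end{lemma}

\begin{proof}
We have $|Dv|\le1$ and $\dv\mathbf a(x,Dv)=0$, together with \eqref{sig}, where
\[
\mathbf a(x,\xi)=\lambda^{p(x_0+sx)-p(x_0)}|\xi|^{p(x_0+sx)-2}\xi.
\]
Since $|\log\lambda|\le C|\log s|$, the power of $\lambda$ lies in $[\frac12,2]$ for small $s$, and
\begin{equation}\label{a}
|\mathbf a(x,\xi)-\mathbf a(y,\xi)|\le s^{\beta/2}|x-y|^\beta\qquad\text{for }|\xi|\le1.
\end{equation}
Let $B\subset B_1^+$ be a ball, or a half ball centered on $T$, with center $y$ and radius $t$. Let $\bar v$ solve the problem frozen at $y$ in $B$, with the boundary data of $v$. Its energy is at most that of $v$. The two variational inequalities give
\[
\int_B(\mathbf a(y,Dv)-\mathbf a(y,D\bar v))\cdot(Dv-D\bar v)\le\int_B|\mathbf a(y,Dv)-\mathbf a(x,Dv)|\,|Dv-D\bar v|.
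\]
The right side is at most $Cs^{\beta/2}t^\beta|B|$. The usual monotonicity inequalities then yield
\begin{equation}\label{cmp}
\frac1{|B|}\int_B|Dv-D\bar v|\le C(s^{\beta/2}t^\beta)^b,\qquad b=\frac1{\max\{2,p_2\}}.
\end{equation}
By (K1), $[D\bar v]_{C^{0,\sigma}}\le Ct^{-\sigma}$ on $\frac34B$.

Given $z\in B_{1/2}^+$ and small $t$, take $B=B_t(z)$ if $z_n\ge t$, and $B=B_{4t}^+(z',0)$ otherwise. For $a>0$, the mean oscillation of $Dv$ on $B_{t^{1+a}}^+(z)$ is then at most $C(t^{a\sigma}+t^{\beta b-an})$. Choosing $a$ small, Campanato's criterion gives the first estimate. The second follows from \eqref{cmp} for $B=B_1^+$, by Poincar\'e's inequality and interpolation, after decreasing $\nu$. The interior case is identical.
\end{proof}

Let $x_0\in\Gamma(u)$. Models centered at $x_0$ will always have the exponent $p(x_0)$. We call $x_0$ \emph{regular} if, for some such model $M$,
\[
|Du-DM|=o(|x-x_0|^{\alpha_{p(x_0)}})\qquad\text{as }x\to x_0.
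\]
Write $\|\cdot\|_s$ for the supremum norm on $B_s^+(x_0)$, and set
\[
S(s)=\|Du\|_s,\qquad E(s)=\inf_M\frac{\|Du-DM\|_s}{\|DM\|_s}.
\]

\begin{lemma}\label{iter}
There are $\varepsilon_1=\varepsilon_1(n,p_1,p_2)>0$ and $\nu_1>0$ such that the following holds for all small $s$. Suppose that $S(s)>s^N$ and $E(s)<\varepsilon_1$. Then there is a model $M$ centered at $x_0$ with $\|DM\|_s\simeq S(s)$ and
\[
\|Du-DM\|_t\le C(t/s)^{\alpha_{p(x_0)}+\nu_1}S(s)\qquad\text{for }0<t\le s.
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_{p(x_0)}$, and apply Lemma \ref{freeze} with $\lambda=S(s)$. For small $s$, the function $v_0$ lies within $C(n,p_1,p_2)\varepsilon_1$, in $C^1(B_{1/2}^+)$, of a model of amplitude $\simeq1$. If $\varepsilon_1$ is small, Lemma \ref{C1} lets us apply Theorem \ref{flat} to $v_0$, after a normalization.

Let $y$ be the point of $\Gamma(v_0)$ on the line through $0$ in the direction of that model. Then $|y|$ is as small as we wish, and $|e_y\cdot y'|\ge|y|/2$. So \eqref{Dexp} gives $|Dv_0(0)|\ge c|y|^\alpha$. As $Dv(0)=0$, we obtain $|y|^\alpha\le Cs^\nu$. Let $M_0$ be the translate of $M_y$ centered at $0$. By \eqref{Dexp}, for some $\nu'>0$,
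\[
\|Dv-DM_0\|_{L^\infty(B_\rho^+)}\le C(\rho^{\alpha+\gamma_*}+s^{\nu'})\qquad\text{for }0<\rho\le1.
\]
With $b=\nu'/(N+1)$, this gives
\begin{equation}\label{step}
E(\rho s)\le C\rho^{\gamma_*}\quad\text{for }s^b\le\rho\le1,\qquad S(\rho s)\simeq\rho^\alpha S(s)\quad\text{for }s^b\le\rho\le c.
\end{equation}

Define $a>0$ by $(1+a)^2=1+b$. Since $N\ge\alpha+1$ and $s$ is small, \eqref{step} shows that the hypotheses hold again at the scale $s^{1+a}$. They therefore hold at every scale $s_j=s^{(1+a)^j}$. For $s_{j+2}\le t\le s_{j+1}$, applying \eqref{step} at the scale $s_j$ gives
\[
E(t)\le Cs_j^{a\gamma_*}\le Ct^{a\gamma_*/(1+b)}.
\]
For $s_1\le t\le s$ we use \eqref{step} itself. Hence $E(t)\le C(t/s)^{\nu_1}$ for all $t\le s$.

Choose almost optimal models $M_i$ at the scales $2^{-i}cs$. By homogeneity,
\[
\|DM_{i+1}-DM_i\|_s\le C2^{-i\nu_1}\|DM_i\|_s.
\]
So the $M_i$ converge to a model $M$ with the stated properties.
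\end{proof}

\begin{theorem}[The regular set]\label{regular}
The regular points form a relatively open subset of $\Gamma(u)$. Near each of them, $\Gamma(u)$ is an $(n-2)$-dimensional manifold of class $C^{1,\nu_2}$ for some $\nu_2>0$. If $p$ is constant, it is of class $C^\infty$.
\end{theorem}

\begin{proof}
At a regular point $x_0$, the hypotheses of Lemma \ref{iter} hold for all small $s$. Fix one such $s$. By continuity, they also hold at this scale at every $y\in\Gamma(u)$ near $x_0$. These points are thus regular, with
\[
|Du-DM_y|\le C|x-y|^{\alpha_{p(y)}+\nu_1}.
\]
The constant is uniform, and the amplitudes of the $M_y$ lie between two positive constants.

Put $\nu_2=\nu_1/N$ and consider $x\in T\cap B_t(y)$. By \eqref{U}, if $e_y\cdot(x'-y')>Ct^{1+\nu_2}$, then the tangential gradient of $u$ is nonzero at $x$, so $u(x)>0$. If $e_y\cdot(x'-y')<-Ct^{1+\nu_2}$, then $u_n(x)<0$, so $u(x)=0$. Comparing these conditions at two points gives $|e_y-e_z|\le C|y-z|^{\nu_2}$. As in Theorem \ref{flat}, $\Gamma(u)$ is a $C^{1,\nu_2}$ graph near $x_0$.

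For constant $p$, apply Lemma \ref{C1} and Theorem \ref{smooth} to a rescaling of $u$ at $x_0$.
\end{proof}

Up to this point, the exponent has been arbitrary. We now fix $[p_1,p_2]=[\frac32,\frac52]$, so that $\varepsilon_1$ depends only on $n$. We also fix $\mu\in(\frac12,1)$.

\begin{lemma}\label{dich}
There are $\delta,\rho_0>0$, depending only on $n$ and $\mu$, with the following property. Let $|p-2|\le\delta$, and let $v$ be a $p$-solution with
\[
\int_{B_1^+}|Dv|^p\le|B_1^+|,\qquad|v(0)|+|Dv(0)|\le\delta.
\]
Then, for some $\rho\in[\rho_0,\frac12]$, either $\|Dv\|_{L^\infty(B_\rho^+)}<\frac12\rho^\mu$, or
\[
\|Dv-DM\|_{L^\infty(B_\rho^+)}<\tfrac12\varepsilon_1\|DM\|_{L^\infty(B_\rho^+)}
\]
for some model $M$ centered at $0$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for $\delta=\rho_0=1/k$. By (K1), a subsequence converges in $C^1(\overline{B_{1/2}^+})$ to a $2$-solution whose value and gradient vanish at $0$. By (K3), the limit satisfies one of the two strict inequalities for some $\rho\in(0,\frac12]$. Since $U_p\to U_2$ in $C^1$ as $p\to2$, the same inequality holds for large $k$. This is a contradiction.
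\end{proof}

We can now prove the optimal regularity.

\begin{theorem}[Optimal regularity]\label{main}
For every $n\ge2$ and $\mu\in(\frac12,1)$ there is $\delta=\delta(n,\mu)>0$ with the following property. Let $p(\cdot)\in C^{0,\beta}$ satisfy $|p(x)-2|\le\delta$, and let $u$ be a minimizer of \eqref{F}. Then:
\begin{enumerate}
\item Every $x_0\in\Gamma(u)$ either is regular or satisfies $|Du(x)|=O(|x-x_0|^\mu)$.
\item We have $u\in C^{1,\alpha}(\overline{B_{1/2}^+})$ with $\alpha=\min\{\beta,\alpha_{p_+}\}$. The H\"older norm of $Du$ is bounded in terms of $n,\mu,\beta,[p]_{C^{0,\beta}}$ and $K$.
\end{enumerate}
If $p$ is constant, then
\[
\|Du\|_{C^{0,\alpha_p}(B_{1/2}^+)}\le C(n,\mu)\|u\|_{L^\infty(B_1^+)}.
\]
Neither $\beta$ nor $\alpha_{p_+}$ can be replaced by a larger number in \textup{(2)}.
\end{theorem}

\begin{proof}
Take $\delta$ so small that Lemma \ref{dich} and (K2) apply, and that $\alpha_p\le\frac12(\mu+\frac12)$ for $|p-2|\le\delta$.

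\emph{Step 1: growth at the free boundary.} Let $x_0\in\Gamma(u)\cap B_{5/8}$. For a small $t_0$, put $\lambda(t)=(K+1)(t/t_0)^\mu$. Then $\lambda(t)>t^N$ for $t\le t_0$.

Suppose that $S(t)\le\lambda(t)$, as is the case for $t=t_0$. Apply Lemma \ref{freeze} with $\lambda=\lambda(t)$. Since $v(0)=|Dv(0)|=0$ and $t_0$ is small, Lemma \ref{dich} applies to $v_0$ and gives some $\rho\in[\rho_0,\frac12]$. If $S(\rho t)\le\lambda(\rho t)$, replace $t$ by $\rho t$ and repeat. If this process never stops, then $S(t)\le Ct^\mu$ for all $t\le t_0$.

Otherwise we reach a step at which $S(\rho t)>\lambda(\rho t)$, that is, $\|Dv\|_{L^\infty(B_\rho^+)}>\rho^\mu\ge\rho_0^\mu$. The error $Ct_0^\nu$ between $Dv$ and $Dv_0$ is negligible compared with $\varepsilon_1\rho_0^\mu$. So the first alternative of Lemma \ref{dich} fails, and the second gives $E(\rho t)<\varepsilon_1$. By Lemma \ref{iter} with $s=\rho t$, the point $x_0$ is regular, and
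\[
S(t')\le C(t'/s)^{\alpha_{p(x_0)}}s^\mu\qquad\text{for }t'\le s.
\]
For $s\le t'\le t_0$, the earlier steps give $S(t')\le C(t')^\mu$. This proves (1). In both cases, since $\alpha\le\alpha_{p(x_0)}<\mu$,
\begin{equation}\label{grow}
|Du(x)|\le C|x-x_0|^{\alpha}\qquad\text{in }B_{3/4}^+.
\end{equation}

\emph{Step 2: estimates away from the free boundary.} Let $z\in B_{1/2}^+$ and $d=\min\{\operatorname{dist}(z,\Gamma(u)),d_0\}$, where $d_0$ is small. After reflection, $u$ solves the equation in $B_d(z)$. Put
\[
\lambda_0=\max\Big\{d^\alpha,\ \sup_{B_d(z)}|Du|\Big\}.
\]
Then $\lambda_0\le K+1$, and $\lambda_0\le Cd^\alpha$ by \eqref{grow}. We claim that
\begin{equation}\label{int}
|Du(x)-Du(z)|\le C|x-z|^\alpha\qquad\text{in }B_d(z).
\end{equation}

Let $t_j=\rho^jd$ and $\lambda_j=\rho^{j\alpha}\lambda_0$, with $\rho\le\frac12$ to be chosen. Suppose that $|Du|\le\lambda_j$ in $B_{t_j}(z)$, and let $v$ be the corresponding rescaling in Lemma \ref{freeze}. That lemma and (K2) give
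\[
\sup_{B_\rho}|Dv|\le|Dv(0)|+C(n,\mu)\rho^\mu+Cd_0^\nu.
\]
Choose $\rho$, and then $d_0$, so that each of the last two terms is at most $\rho^\alpha/3$. If $|Dv(0)|\le\rho^\alpha/3$, then $|Du|\le\lambda_{j+1}$ in $B_{t_{j+1}}(z)$, and we continue. If this process never stops, \eqref{int} follows.

Otherwise $|Dv(0)|>\rho^\alpha/3$ at some step $j$. By the $C^{0,\nu}$ bound in Lemma \ref{freeze}, $|Dv|\ge\rho^\alpha/6$ on a ball of fixed radius about $0$. For $y$ in this ball, \eqref{a} lets us write the equation as
\[
\dv\big(\mathbf a_\xi(y,Dv(y))\,Dv\big)=\dv G,\qquad|G(x)|\le C\big(|x-y|^\beta+|Dv(x)-Dv(y)|^2\big).
\]
The operator on the left has constant, uniformly elliptic coefficients. The pointwise Schauder estimate therefore raises the H\"older exponent of $Dv$ from $\nu$ to $\min\{\beta,2\nu\}$ on a smaller ball. After finitely many repetitions we obtain $|Dv(x)-Dv(0)|\le C|x|^\beta$ in $B_1$. Since $\beta\ge\alpha$, this gives \eqref{int} in $B_{t_j}(z)$. In $B_d(z)\setminus B_{t_j}(z)$, it follows from the bounds at the earlier steps.

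\emph{Step 3: conclusion.} Let $x,z\in B_{1/2}^+$. If $|x-z|<d$, we use \eqref{int}. Otherwise, \eqref{grow} or the bound $K$ gives $|Du(x)|+|Du(z)|\le C|x-z|^\alpha$. This proves (2). For constant $p$, take $\beta=\mu$, normalize $\|u\|_{L^\infty}=1$, and use (K1) to bound $K$.

It remains to check sharpness. The gradient of the $p$-solution $U_p$ is not H\"older continuous with any exponent larger than $\alpha_p$. If $p(\cdot)$ depends only on $x_n$, then
\[
u(x)=-\int_0^{x_n}2^{1/(p(t)-1)}\,dt
\]
solves the equation and satisfies \eqref{sig}. Its gradient has exactly the H\"older regularity of $p(\cdot)$.
\end{proof}

\end{document}
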